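\documentclass[a4paper]{amsart}

\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{lettercor}[letterthm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\CL}{CL}
\DeclareMathOperator{\Ht}{Ht}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\CS}{\mathsf{CS}}
\newcommand{\Int}{\mathsf{Int}}

\title[Algebraic exponents and undecidability for conjugator length]{Algebraic exponents and undecidability for conjugator length in nilpotent groups}
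\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every real algebraic number $\alpha\geq2$ is the exponent of the conjugator length function of a 2-step nilpotent group. Only rational exponents were previously known. For algebraic $\alpha>2$ and $\beta\geq0$ we also realize $n^\alpha(\log n)^\beta$, so the conjugator length function of a nilpotent group need not be a power. Moreover, we construct a single 2-step nilpotent Lie group whose cocompact lattices have infinitely many inequivalent conjugator length functions. These two results answer questions of Der\'e and Vandermeersch. Finally, we prove that no algorithm decides whether a given 2-step nilpotent group has $\CL(n)\simeq n^3$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Fix a word norm on a finitely generated group. Its \emph{conjugator length function} $\CL(n)$ is the least $m$ such that any two conjugate elements of norm at most $n$ are conjugate by an element of norm at most $m$. It measures the cost of solving the conjugacy problem by direct search; see the survey \cite{BRS26}. For finitely generated groups the possible functions are known \cite{Van26,GMO26}. For finitely presented groups, Gillis--Wagner \cite{GW26} realized a very large family, including $n^\alpha$ for all $\alpha\geq2$ computable in double-exponential time and products of such powers with iterated logarithms. Much less is known about the following problem.

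\begin{question}[{\cite[Open Problem 4.12]{BRS26}}]
What are the possible conjugator length functions of polycyclic groups, and of finitely presented metabelian groups?
\end{question}

\noindent Finitely generated 2-step nilpotent groups belong to both classes. Among them, Bridson--Riley \cite{BR26} realized $n^\alpha$ for all integers $\alpha\geq2$, and Der\'e--Vandermeersch \cite[Thm.~A]{DV26} did so for all rational $\alpha\geq2$. Our main theorem goes beyond both rational exponents and power functions. We write $\log^{(j)}$ for the $j$-fold iterated logarithm.

\begin{letterthm}\label{thm:main}
Let $\alpha>2$ and $\beta_1,\ldots,\beta_k\geq0$ be real algebraic numbers. There exists a torsion-free 2-step nilpotent group with
\[
\CL(n)\simeq n^\alpha(\log n)^{\beta_1}\cdots(\log^{(k)}n)^{\beta_k}.
\]
\end{letterthm}

The \emph{nilpotent conjugator length spectrum} consists of those $\alpha\geq0$ for which some nilpotent group has $\CL(n)\simeq n^\alpha$. By \cite{DV26}, it contains $0$ and $2$ and is contained in $\{0\}\cup[2,\infty)$. So its algebraic elements are now determined.

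\begin{lettercor}
A real algebraic number lies in the nilpotent conjugator length spectrum if and only if it is $0$ or at least $2$. Groups of class at most $2$ realize all these exponents.
\end{lettercor}

Der\'e--Vandermeersch ask in \cite[\S1.1]{DV26} for a nilpotent group whose conjugator length function is equivalent to no power of $n$. They obtain one conditionally on Khinchin's conjecture on partial quotients. Theorem~\ref{thm:main} gives unconditional examples, such as $\CL(n)\simeq n^3\log n$.

\medskip

Conjugator length is a commensurability invariant of nilpotent groups \cite[Thm.~2.1]{DV26}, but lattices in the $m$th power of the real Heisenberg group have $m$ different growth types \cite[Thm.~C]{DV26}. That paper leaves open whether one real Lie algebra can support infinitely many growth types. It can.

\begin{letterthm}\label{thm:forms}
There is a simply connected 2-step nilpotent Lie group with infinitely many cocompact lattices whose conjugator length functions are pairwise inequivalent.
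\end{letterthm}

By \cite[Thm.~D]{DV26}, recognizing $\CL(n)\simeq n^3$ in class $2$ is at least as hard as an open problem on continued fractions of cubic numbers. We show that it is algorithmically impossible.

\begin{letterthm}\label{thm:undec}
Let $\alpha>2$ be a real algebraic number. No algorithm decides, given a finite presentation of a torsion-free 2-step nilpotent group, whether $\CL(n)\simeq n^\alpha$. This remains true under the promise that either $\CL(n)\simeq n^\alpha$ or $n^{\alpha+\varepsilon}\preceq\CL(n)$ for some $\varepsilon>0$.
\end{letterthm}

As in \cite{BR26,DV26}, we start from the fact that conjugacy in class $2$ is a linear problem. We use it to turn an arbitrary system of forms into a group.

\begin{letterthm}\label{thm:universal}
Let $F=(F_1,\ldots,F_l)$ be integral forms of degree $D\geq2$ on $\Z^k$ with no common zero in $\Z^k\setminus\{0\}$. There exists a torsion-free 2-step nilpotent group $\Gamma_F$ with
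\[
\CL(n)\simeq n^2\max_{u\in\Z^k,\ 0<|u|\leq n}\frac{|u|^{D-1}}{|F(u)|}.
\]
\end{letterthm}

We then choose $F$ so that this maximum records how closely the rational points of a given intersection of quadrics approach a hyperplane. This step uses units of prescribed Archimedean sizes in cyclic fields, an idea taken from \cite{DV26}.

The main difficulty is that the problem is homogeneous. The group sees all rational solutions of our equations, and a denominator $q$ costs only a fixed power of $q$. The usual Diophantine definitions over $\Z$ therefore cannot be inserted directly. We work instead with logarithmic heights on an elliptic curve, which a denominator $q$ disturbs by only $O(\log q)$. The Cauchy--Schwarz inequality for the height pairing produces the algebraic exponents. A congruence in the formal group produces an integrality test, which gives the logarithms and Theorems~\ref{thm:forms} and~\ref{thm:undec}.

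Both devices have precedents. Products of elliptic curves are a classical source of irrational thresholds in algebraic geometry; see for instance \cite{CEL01}. Canonical heights on a rank one curve are combined with the four squares theorem in \cite{GPV23}. The congruence goes back to work of Denef \cite{Den78} and Poonen \cite{Poo02} on Hilbert's tenth problem.

\subsection{Question}
We do not determine the whole spectrum, and our logarithmic factors require $\alpha>2$.

\begin{question}
Does the nilpotent conjugator length spectrum contain a transcendental number? Is there a nilpotent group with $\CL(n)\simeq n^2\log n$?
\end{question}

\noindent Our integrality test for an integer $t$ tolerates denominators only up to $n^{O(1/t^2)}$. For this reason we cannot use long computations to specify an exponent, as is done for finitely presented groups in \cite{GW26}.

\subsection{Notation}
All groups are finitely generated, apart from Lie groups. We write $f\preceq g$ if $f(n)\leq Cg(Cn+C)+C$ for some constant $C$ and all $n$, and $f\simeq g$ if also $g\preceq f$. The symbols $\ll$, $\asymp$ and $O(\cdot)$ hide positive constants depending on the fixed group, forms or system under discussion. A constant is \emph{absolute} if it depends on none of these.

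\section{Preliminary tools: forms, quadrics and systems}\label{sec:tools}

\noindent In \S\ref{subsec:singular} we express conjugator length through singular values, and in \S\ref{subsec:forms} we deduce Theorem~\ref{thm:universal}. In \S\ref{subsec:quadrics} we pass from forms to quadrics. In \S\ref{subsec:systems} we pass from quadrics to systems of equations and inequalities, which are the language of the later sections.

\subsection{Singular values}\label{subsec:singular}
Let $V$ and $Z\neq0$ be free Abelian groups of finite rank, and let $[\cdot,\cdot]\colon V\times V\to Z$ be an alternating bilinear map whose values generate $Z$. Fix Euclidean norms on $V_\R$ and $Z_\R$. The rule
\[
(v,z)(v',z')=(v+v',\,z+z'+[v,v'])
\]
makes $\Gamma=V\times Z$ a torsion-free 2-step nilpotent group. It is a cocompact lattice in the Lie group $V_\R\times Z_\R$ defined by the same rule. The word norm of $(v,z)$ is $\asymp|v|+|z|^{1/2}$ \cite{Gui73}, and
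\[
(x,z')^{-1}(v,z)(x,z')=(v,\,z+2[v,x]).
\]
For $v\in V\setminus\{0\}$ put $s(v)=\min\{|[v,y]|: y\in V_\R,\ y\perp v,\ |y|=1\}$.

\begin{lemma}\label{lem:singular}
If $s(v)>0$ for all $v\in V\setminus\{0\}$, then $\CL_\Gamma(n)\simeq n^2\max_{0<|v|\leq n}s(v)^{-1}$.
\end{lemma}

\begin{proof}
Note that the maximum is $\gg1$ for large $n$. Let $(v,z)$ and $(v,z+2[v,x])$ be distinct elements of norm at most $n$. Then $0<|v|\ll n$ and $|[v,x]|\ll n^2$, so the component of $x$ orthogonal to $v$ has length $\ll n^2/s(v)$. After subtracting an integer multiple of $v$ from $x$, the component along $v$ has length $\ll n$. This proves the upper bound.

Conversely, let $0<|v|\leq n$, let $y$ attain the minimum defining $s(v)$, and choose $x\in V$ within bounded distance of $n^2y/s(v)$. Then $|[v,x]|\ll n^2$, so $(v,0)$ and $(v,2[v,x])$ are conjugate elements of norm $\ll n$. As $s(v)>0$, the $V$-component of any conjugator lies in $x+\R v$. It therefore has length at least $n^2/s(v)-O(1)$.
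\end{proof}

\subsection{From forms to groups (Proof of Theorem~\ref{thm:universal})}\label{subsec:forms}
Put $U=\Z^k$ and $W=U^{\otimes(D-1)}$, with their standard Euclidean norms. Let $S\subset U_\R\otimes W_\R=U_\R^{\otimes D}$ be the space of symmetric tensors. There is a unique linear map $S\to\R^l$ sending each $u^{\otimes D}$ to $F(u)$. Its kernel $R$ is a rational subspace. Write $\|t\|_R=\dist(t,R)$ for $t\in U_\R\otimes W_\R$, so that $\|u^{\otimes D}\|_R\asymp|F(u)|$.

Let $V=U\oplus W$, and let $Z$ be the image of $\Lambda^2V$ in
\[
\Lambda^2V_\R/R=\Lambda^2U_\R\oplus\Lambda^2W_\R\oplus(U_\R\otimes W_\R)/R .
\]
The wedge product gives a bracket $V\times V\to Z$, and we let $\Gamma_F$ be the resulting group. Thus
\begin{equation}\label{eq:bracket}
\big|[(u,w),(u',w')]\big|\asymp|u\wedge u'|+|w\wedge w'|+\|u\otimes w'-u'\otimes w\|_R .
\end{equation}
Up to isomorphism, the ambient Lie group depends only on the real span of the $F_i$, and is unchanged by real linear changes of variables.

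Define $f(u)=|F(u)|/|u|^{D-1}$ on $U_\R$, with $f(0)=0$. Then $f(cu)=|c|f(u)$. The function $f$ is Lipschitz, because $F(u)/|u|^{D-1}$ is smooth away from $0$ and positively homogeneous of degree $1$.

\begin{lemma}\label{lem:tensor}
For unit vectors $u\in U_\R$ and $w\in W_\R$,
\[
\min_\pm\big|w\mp u^{\otimes(D-1)}\big|+f(u)\ll\|u\otimes w\|_R .
\]
\end{lemma}

\begin{proof}
The linear map $w\mapsto u\otimes w \bmod S$ has kernel $\R u^{\otimes(D-1)}$. Its singular values do not depend on $u$, since the orthogonal group is transitive on unit vectors and preserves $S$. Put $\varepsilon=\|u\otimes w\|_R$. As $R\subset S$, the vector $w$ lies within $O(\varepsilon)$ of this kernel, and hence of $\pm u^{\otimes(D-1)}$. It follows that $f(u)\asymp\|u^{\otimes D}\|_R\ll\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Let $0\neq v=(u,w)\in V$ and $x=(u',w')\in V_\R$, and put $\varepsilon=|[v,x]|$. We find $\tilde u\in U$, depending only on $v$, such that
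\begin{equation}\label{eq:lowersv}
0<|\tilde u|\leq|v|\qquad\text{and}\qquad f(\tilde u)\dist(x,\R v)\ll\varepsilon .
\end{equation}

\noindent\textit{Case 1: $|u|\geq|w|$.} Take $\tilde u=u$. Subtracting a real multiple of $v$ from $x$, we may assume $u'\perp u$. By \eqref{eq:bracket}, $|u'||w|\leq|u'||u|\ll\varepsilon$, and hence $\|u\otimes w'\|_R\ll\varepsilon$. Lemma~\ref{lem:tensor} gives $f(u)|w'|\ll\varepsilon$. Also $f(u)|u'|\ll|u||u'|\ll\varepsilon$.

\smallskip
\noindent\textit{Case 2: $|w|>|u|$.} View $w\in U\otimes U^{\otimes(D-2)}$ as a matrix with columns in $U$, and let $\tilde u$ be a nonzero column. Now we may assume $w'\perp w$. As before, $|w||w'|\ll\varepsilon$ and $\|u'\otimes w\|_R\ll\varepsilon$. The first estimate gives $f(\tilde u)|w'|\ll\varepsilon$. If $u'\neq0$, put $y=u'/|u'|$. Lemma~\ref{lem:tensor} gives
\[
w=\pm|w|\,y^{\otimes(D-1)}+O(\varepsilon/|u'|),\qquad |w|f(y)\ll\varepsilon/|u'| .
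\]
Taking the chosen column, $\tilde u=cy+O(\varepsilon/|u'|)$ with $|c|\leq|w|$. Since $f$ is Lipschitz, $f(\tilde u)|u'|\ll\varepsilon$.

\smallskip
This proves \eqref{eq:lowersv}, so $s(v)\gg f(\tilde u)>0$. Conversely, testing $v=(u,0)$ against $(0,u^{\otimes(D-1)})$ gives $s(v)\ll f(u)$. The theorem now follows from Lemma~\ref{lem:singular}.
\end{proof}

\begin{remark}
For the binary norm form of a real cubic algebraic integer, Theorem~\ref{thm:universal} gives the same growth type as the small-divisor formula in \cite[\S5]{DV26}.
\end{remark}

\subsection{From quadrics to forms}\label{subsec:quadrics}
Fix integers $a\geq1$ and $b\geq7$, and put $N=a+b$. For $\theta\in[\frac12,1]$ define
\begin{equation}\label{eq:alpha}
\alpha(\theta)=1+\frac{N\theta}{1+a\theta}.
\end{equation}
This function is continuous and strictly increasing, and it exceeds $2$.

A \emph{datum} $(\cQ,\ell)$ consists of a finite set $\cQ$ of integral quadratic forms and an integral linear form $\ell$ on some $\Z^k$. A \emph{zero} of the datum is a vector $v\in\Z^k\setminus\{0\}$ on which every form in $\cQ$ vanishes. From now on $|\cdot|$ is the supremum norm. Call a nondecreasing function $L\colon[1,\infty)\to[1,\infty)$ \emph{slow} if $L(2x^2)\ll L(x)$. Then $L(x)=x^{o(1)}$, and $L(x^c)\asymp L(x)$ for each $c>0$.

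\begin{proposition}\label{prop:quadrics}
From a datum $(\cQ,\ell)$ one can compute a finite presentation of a torsion-free 2-step nilpotent group $\Gamma(\cQ,\ell)$ with the following properties. Let $\theta\in[\frac12,1]$, let $L$ be slow, and put $g(n)=n^{\alpha(\theta)}L(n)^{(\alpha(\theta)-1)/\theta}$.
\begin{enumerate}
\item If every zero $v$ satisfies $|v|\ll|\ell(v)|\,|v|^\theta L(|v|)$, then $\CL\preceq g$.
\item If for every large $H$ there is a zero $v$ with $|v|\ll H$ and $|v|\gg|\ell(v)|\,H^\theta L(H)$, then $g\preceq\CL$.
\item Data that differ by a real linear change of variables give cocompact lattices in the same Lie group.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a totally real cyclic field $K\subset\R$ of degree $N$, for example inside $\Q(\zeta_p)$ for a prime $p\equiv1\bmod 2N$. Let $\cO$ be its ring of integers and $\gamma$ a generator of its Galois group. For $u\in\cO^k$ and $i\in\Z/N\Z$ write $u_i=\gamma^i(u)\in\R^k$, and put $\|u\|=\max_i|u_i|$. We use the same notation for elements of $\cO$. Define
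\[
e_i=b\quad(1\leq i\leq b),\qquad e_i=1\quad(b<i<N),\qquad x_0=0,\qquad x_i=N/e_i .
\]
Then $\sum_ix_i=N+(a-1)N=aN$. Consider the following homogeneous polynomial maps $\phi\colon\cO^k\to\cO$.
\begin{itemize}
\item[(F1)] The products $p(u_0)p'(u_i)$, where $1\leq i<N$ and $p,p'$ are monomials of degrees $b$ and $e_i$.
\item[(F2)] The $2\times2$ minors of the matrix with columns $u_0,u_1$.
\item[(F3)] The maps $Q(u_0)$ for $Q\in\cQ$.
\item[(F4)] The map $\ell(u_0)^N$.
\end{itemize}
In an integral basis of $\cO$, their coordinates are integral forms on $\cO^k\cong\Z^{Nk}$. Multiply these by all monomials of complementary degree to reach a common degree $D$, and call the resulting list $F$. By (F1), it has no nontrivial integral zero. Put $\Gamma(\cQ,\ell)=\Gamma_F$. A presentation of this group is computable by linear algebra. By Theorem~\ref{thm:universal},
\begin{equation}\label{eq:CLDelta}
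\CL(n)\simeq n^2\max_{0<\|u\|\leq n}\frac1{\|u\|\,\Delta(u)},\qquad\text{where }\Delta(u)=\max_\phi\frac{\|\phi(u)\|}{\|u\|^{\deg\phi}} .
\end{equation}

\noindent\textit{Upper bound.} Let $u\neq0$, and write $n=\|u\|$ and $\Delta(u)=M^{-N}$. We claim that
\begin{equation}\label{eq:claim}
M^{1+a\theta}\ll n^\theta L(n).
\end{equation}
This gives $1/(n\Delta(u))\ll g(n)/n^2$. Since $g(n)/n^2$ is nondecreasing, (1) follows.

We may assume $M\geq1$. Replacing $u$ by a Galois conjugate changes neither $n$ nor $M$, so we may also assume $|u_0|=n$. Then (F1) gives
\begin{equation}\label{eq:sizes}
|u_i|\leq nM^{-x_i}\qquad\text{for all }i.
\end{equation}

Suppose first that $\mu=\phi(u)\neq0$ for some $\phi$ of type (F2) or (F3). By \eqref{eq:sizes}, $|\mu_i|\ll n^2M^{-x_i-x_{i+1}}$ in the first case and $|\mu_i|\ll n^2M^{-2x_i}$ in the second. In either case the product of these $N$ bounds is $n^{2N}M^{-2aN}$. For $1\leq i\leq b-1$ the bound is $n^2M^{-2N/b}$, and we replace it by $|\mu_i|\leq n^2M^{-N}$, which holds by the definition of $M$. As $\mu$ is a nonzero algebraic integer and $b\geq7$,
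\[
1\leq\prod_i|\mu_i|\ll n^{2N}M^{-2aN-N(b-1)(b-2)/b}\leq n^{2N}M^{-2aN-4N}.
\]
So $M^{a+2}\ll n$, which implies \eqref{eq:claim} because $2\theta\geq1$.

Otherwise all maps (F2) and (F3) vanish at $u$. The ratios of the coordinates of $u$ are then fixed by $\gamma$. Hence $u=\eta v$, where $\eta\in\cO$ and $v\in\Z^k$ is a primitive zero of the datum. By \eqref{eq:sizes},
\[
|v|^N\leq\prod_i|u_i|\leq n^NM^{-aN},
\]
so $|v|\leq n/M^a$. By (F4), $|\ell(v)|\leq|v|/M$. The hypothesis of (1) gives $M\ll|v|^\theta L(|v|)\leq n^\theta M^{-a\theta}L(n)$, which is \eqref{eq:claim}.

\smallskip
\noindent\textit{Lower bound.} For large $n$, define $M$ by $M^{1+a\theta}=n^\theta L(n)$ and put $H=n/M^a$. Then $H=n^{1/(1+a\theta)+o(1)}$, so $H^\theta L(H)\asymp H^\theta L(n)=M$. The hypothesis of (2) gives a zero $v$ with $|v|\ll H$ and $|\ell(v)|\ll|v|/M$.

Since $\sum_i(a-x_i)=0$, Dirichlet's unit theorem \cite[Ch.~I, \S7]{Neu99} gives $\eta\in\cO^\times$ with $|\eta_i|\asymp M^{a-x_i}$ for all $i$. Put $u=\eta v$. Then $\|u\|\asymp M^a|v|\ll n$ and $|u_i|\asymp\|u\|M^{-x_i}$.

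We check that $\Delta(u)\ll M^{-N}$. The maps (F2) and (F3) vanish at $u$, and the bound for (F4) follows from $|\ell(v)|\ll|v|/M$. After normalization, the $j$th conjugate of a map (F1) is $\ll M^{-bx_j-e_ix_{j+i}}$. This is at most $M^{-N}$, because $e_ix_i=N$ when $j=0$, and $bx_j\geq N$ when $j\neq0$. Now \eqref{eq:CLDelta} gives the lower bound $nM^N=g(n)$.

\smallskip
\noindent\textit{The Lie group.} The vectors $u_0,\ldots,u_{N-1}$ are linear coordinates on $\cO^k\otimes\R$. The real span of $F$ is the degree $D$ part of the ideal generated by (F1)--(F4) and their cyclic shifts. Apply one element of $\mathrm{GL}_k(\R)$ to every $u_i$. This preserves the spans of the shifts of (F1) and (F2), and transforms (F3) and (F4) as it transforms the datum. This proves (3).
\end{proof}

\subsection{From systems to quadrics}\label{subsec:systems}
A \emph{system} is a finite list of conditions of two kinds.
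\begin{itemize}
\item \emph{Polynomial conditions} have the form $p=0$ or $p\geq0$, where $p$ has integer coefficients.
\item \emph{Growth conditions} have the form $\prod_iy_i^{r_i}\leq C\prod_j(y_j')^{s_j}$. Here $C$ is a positive integer, the exponents are positive rationals, and the variables involved are required to be at least $1$.
\end{itemize}
We write growth conditions using $\ll$ and $\asymp$. Our upper bounds for rational solutions will hold for every choice of the constants $C$, with implied constants depending on that choice. Our integer solutions will exist once the constants $C$ are large enough.

A rational solution has \emph{denominator} $q\geq1$ if all its entries lie in $q^{-1}\Z$. The \emph{size} of an integer solution is the largest absolute value taken by a variable, or by a monomial that divides a monomial of some polynomial condition. Growth conditions do not contribute monomials.

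\begin{lemma}\label{lem:systems}
From a system with two distinguished variables $H,M\geq1$, one can compute a datum $(\cQ,\ell)$ with the following properties. Its coordinates include a coordinate $v_0$ and one coordinate for each variable of the system.
\begin{enumerate}
\item Every zero $v$ has $v_0\neq0$. The vector $v/v_0$ restricts to a rational solution of denominator $q=|v_0|$, for certain larger constants in the growth conditions. Moreover, $qH\leq|v|\leq M|\ell(v)|$.
\item Every integer solution of size $S$ with $M\geq4$ extends to a zero $v$ with $v_0=1$, $|v|\ll S$ and $|v|\gg M|\ell(v)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
First introduce a variable for each divisor of a monomial in a polynomial condition, defined from a smaller divisor by a quadratic equation. The original polynomial conditions become linear.

Next we remove the growth conditions by a tower of geometric means, a standard device in conic optimization \cite{BN01}. After clearing denominators and padding with factors $1$, a growth condition reads $y_1\cdots y_{2^s}\leq C\,y_1'\cdots y_{2^s}'$. Group the factors in pairs. Replace a pair $y_1,y_2$ on the left by a new variable $y\geq1$ with $y_1y_2\leq y^2$. Replace a pair $y_1',y_2'$ on the right by a new variable $y'\geq1$ with $(y')^2\leq y_1'y_2'$. After $s$ rounds, single variables $y,y'$ remain, and we impose $y\leq4^sCy'$. These conditions imply the original one with a larger constant. An integer solution of the original condition extends to them by rounding geometric means up on the left and down on the right, since each rounding costs a factor of at most $2$. So far all new variables are at most $S$ in absolute value.

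Now add variables $A,B,Z$ and the conditions
\[
A^2-2B^2=1,\qquad A\geq1,\qquad Z\geq1,\qquad ZM\geq A .
\]
Replace every inequality $p\geq0$ by an equation stating that $p$ is the sum of the squares of four new variables. Finally, add the equation
\begin{equation}\label{eq:dominate}
A^2=\sum x^2+s_1^2+s_2^2+s_3^2+s_4^2,
\end{equation}
where $x$ runs over all previous variables except $A$ and $B$, and the $s_i$ are new. Homogenize all equations to degree $2$ using $v_0$. This defines $\cQ$. Let $\ell$ be the coordinate corresponding to $Z$.

If $v_0=0$, then the first equation forces the coordinates $A$ and $B$ to vanish, and \eqref{eq:dominate} forces $v=0$. So every zero has $v_0\neq0$. In $v/v_0$ the entry $A$ has the largest absolute value. Hence $|v|=qA\geq qH$ and $|v|/|\ell(v)|=A/Z\leq M$. This proves (1).

For (2), the solutions of the Pell equation grow geometrically, so we can choose one with $C'S\leq A\ll C'S$, where $C'$ is a large constant. Put $Z=\lceil A/M\rceil\leq2A/M\leq A/2$. Lagrange's theorem supplies the variables for the inequalities, and these are $\ll S+\sqrt A$. If $C'$ is large enough, then $\sum x^2\leq A^2$, and Lagrange's theorem also supplies the $s_i$. Thus $|v|=A\ll S$ and $|v|/|\ell(v)|\geq M/2$.
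\end{proof}

\section{Algebraic exponents and logarithms (Theorem~\ref{thm:main})}\label{sec:main}

\noindent Call a function $f\colon[1,\infty)\to[1,\infty)$ \emph{attainable} if, for every $\varepsilon>0$, there is a system with distinguished variables $H,M\geq1$ such that:
\begin{itemize}
\item[(A1)] every rational solution of denominator $q$ satisfies $M\ll q^\varepsilon f(H)$;
\item[(A2)] every large integer $H$ occurs in an integer solution with $M\asymp f(H)$ and size $\ll H+f(H)$.
\end{itemize}
Theorem~\ref{thm:main} will follow from the next two propositions.

\begin{proposition}\label{prop:power}
For every real algebraic $\theta\in(0,1)$, the function $x^\theta$ is attainable.
\end{proposition}

\begin{proposition}\label{prop:log}
The function $\lambda(x)=1+\log x$ is attainable.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A product of attainable functions is attainable: take systems with distinguished variables $(H,M_1)$ and $(H,M_2)$, and add $M\ll M_1M_2$. In particular, $x^\beta$ is attainable for every algebraic $\beta>0$.

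Next let $f_1$ be attainable, with $f_1(x)\to\infty$ and $f_1(x)\ll x$. Let $f_2$ be $\lambda$ or $x^\beta$. Then $f_2$ is increasing and $f_2(tx)\leq t^Cf_2(x)$ for $t\geq1$ and some constant $C$. So systems for $f_1$ and $f_2$ with distinguished variables $(H,M_1)$ and $(M_1,M)$ show that $f_2\circ f_1$ is attainable. Consequently, positive algebraic powers of the iterates $\lambda_j$ of $\lambda$ are attainable. Note that $\lambda_j(n)\asymp\log^{(j)}n$ for large $n$.

Given $\alpha>2$, choose a large integer $N$ and write
\begin{equation}\label{eq:parameters}
\frac N{\alpha-1}=a+\frac1\theta,\qquad a\in\Z,\quad\theta\in[\tfrac12,1).
\end{equation}
For large $N$ we have $a\geq1$ and $b=N-a\geq7$. The number $\theta$ is algebraic, and $\alpha(\theta)=\alpha$ in \eqref{eq:alpha}. The function
\[
L=\prod_j\lambda_j^{\,\beta_j\theta/(\alpha-1)}
\]
is slow, and $x^\theta L(x)$ is attainable. Take a system for it with $\varepsilon=\frac12$, and let $(\cQ,\ell)$ be the datum given by Lemma~\ref{lem:systems}. Every zero $v$ satisfies
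\[
\frac{|v|}{|\ell(v)|}\leq M\ll q^{1/2}H^\theta L(H)\leq|v|^\theta L(|v|).
\]
This is hypothesis (1) of Proposition~\ref{prop:quadrics}. The integer solutions in (A2) have size $\ll H$ because $\theta<1$, so Lemma~\ref{lem:systems}(2) gives hypothesis (2). Therefore $\Gamma(\cQ,\ell)$ has $\CL(n)\simeq n^\alpha L(n)^{(\alpha-1)/\theta}$, as required.
\end{proof}

\subsection{Points of an elliptic curve as variables}\label{subsec:curve}
Let $E$ be the curve $y^2=x^3-16x+16$, a model of the curve 37A1 in \cite{Cre97}. The group $E(\Q)$ is infinite cyclic; fix a generator $P_0$. Every $P\in E(\Q)$ has primitive projective coordinates $(rd:s:d^3)$, with $d=d(P)\geq0$ and $\gcd(rs,d)=1$. At the origin we take $d=0$ and $r=s=1$. Let $\Ht(P)$ be the largest absolute value of these three coordinates. We use three standard facts.
\begin{itemize}
\item[(E1)] There is $\kappa>0$ with $\log\Ht(mP_0)=\kappa m^2+O(1)$ for all $m\in\Z$ (N\'eron--Tate; \cite[\S VIII.9]{Sil09}).
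\item[(E2)] There is $c>0$ with $\log d(mP_0)\geq cm^2$ for all large $|m|$ (Siegel; \cite[\S IX.3]{Sil09}).
\item[(E3)] For each integer $e\geq1$, the points with $e\mid d(P)$ form a subgroup. On this subgroup, $P\mapsto rd/s$ is a homomorphism to $\Z/e^3\Z$ (apply \cite[\S2.4]{ST15} to each prime dividing $e$).
\end{itemize}

A \emph{point variable} $P$ consists of variables $x,y,z,h$ and $\xi_1,\xi_2,\xi_3$, subject to
\[
y^2z=x^3-16xz^2+16z^3,\qquad \xi_1x+\xi_2y+\xi_3z=1,\qquad h\geq1,\qquad h^2\leq x^2+y^2+z^2\leq3h^2 .
\]
We write $x_P,y_P,z_P,h_P$ when several points are present. The graph of addition on $E$ is a closed subvariety of $(\mathbb P^2)^3$ defined over $\Q$. So a relation $P+Q=R$ is a fixed finite list of polynomial conditions, and we may use point variables named $P\pm Q$ or $P\pm P_0$.

Each $P\in E(\Q)$ gives an integer solution with $h_P=\Ht(P)$ and all variables $\ll\Ht(P)$. Conversely, consider a rational solution of denominator $q$, and write $(x_P,y_P,z_P)=c_P(rd,s,d^3)$. Since $(rd,s,d^3)$ is primitive, $qc_P$ is an integer. The second equation shows that $q/c_P$ is an integer as well. Hence
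\begin{equation}\label{eq:noise}
qc_P,\ q/c_P\in\Z\qquad\text{and}\qquad\big|\log h_P-\kappa m^2\big|\leq\log q+O(1)\quad\text{for }P=mP_0 .
\end{equation}

\subsection{Algebraic powers (Proof of Proposition~\ref{prop:power})}
We first impose the Cauchy--Schwarz inequality on the logarithms of three variables.

\begin{lemma}\label{lem:CS}
There is a system $\CS(Y_0,Y_1,Y_2)$, with $Y_j\geq1$, having the following properties.
\begin{enumerate}
\item Every rational solution of denominator $q$ satisfies, for all $\tau\in[0,1]$,
\[
\tau^2\log Y_0-2\tau\log Y_1+\log Y_2\geq-36\log q-O(1).
\]
\item If $y_0,y_1,y_2\geq0$ are real and $y_1^2\leq y_0y_2$, there is an integer solution with $Y_j=\lceil e^{y_j}\rceil$ and size $\ll e^{C(y_0+y_2)}$, where $C$ is absolute.
\end{enumerate}
\end{lemma}

\begin{proof}
Take point variables $P_i$, $Q_i$ and $P_i\pm Q_i$ for $1\leq i\leq12$, and impose
\[
\prod_ih_{P_i}\asymp Y_0,\qquad\prod_ih_{Q_i}\asymp Y_2,\qquad\prod_ih_{P_i+Q_i}\asymp Y_1^4\prod_ih_{P_i-Q_i}.
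\]
Write $P_i=m_iP_0$ and $Q_i=l_iP_0$. By \eqref{eq:noise}, the numbers $\log Y_0$, $\log Y_1$, $\log Y_2$ differ from
\[
\kappa\sum m_i^2,\qquad\kappa\sum m_il_i,\qquad\kappa\sum l_i^2
\]
by at most $12\log q+O(1)$, $6\log q+O(1)$ and $12\log q+O(1)$, respectively. Since $\sum(\tau m_i-l_i)^2\geq0$, we obtain (1).

For (2), the integral quadratic form
\[
\lceil y_0/\kappa\rceil X^2+2\lfloor y_1/\kappa\rfloor XY+\lceil y_2/\kappa\rceil Y^2
\]
is positive semidefinite. We show that it is a sum of twelve squares of integral linear forms (compare \cite{Mor30}). Choose a basis of $\Z^2$ in which it reads $AX^2+2BXY+A'Y^2$, with $A+A'$ minimal and $B\geq0$. Minimality gives $B\leq\min\{A,A'\}$. The form equals $(A-B)X^2+(A'-B)Y^2+B(X+Y)^2$, and we apply Lagrange's theorem to the three coefficients.

In the original basis, the form is therefore $\sum_{i=1}^{12}(m_iX+l_iY)^2$. By (E1), the points $m_iP_0$ and $l_iP_0$ satisfy the growth conditions. All the points involved have logarithmic height $\ll y_0+y_2+1$, which gives the bound on the size.
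\end{proof}

The next lemma uses the classical root-isolating substitution from Vincent's theorem.

\begin{lemma}\label{lem:vincent}
Let $\theta>0$ be algebraic of degree $d\geq2$, and let $\delta>0$. There are rationals $0<\rho<\theta<\rho'$ with $\rho'-\rho\leq\delta$, and positive rationals $c_1,\ldots,c_d$, such that
\[
\tau:=\frac{\theta-\rho}{\rho'-\theta}\in\Big[\frac1{4d},\frac1{2d}\Big]\qquad\text{and}\qquad\sum_{j=1}^dc_j\tau^j=1 .
\]
\end{lemma}

\begin{proof}
Let $\rho$ and $\rho'$ tend to $\theta$ while keeping $\tau$ in the stated interval. The other conjugates $(\theta_i-\rho)/(\rho'-\theta_i)$ of $\tau$ tend to $-1$. So the minimal polynomial of $\tau$ is $(X-\tau)g(X)$, where $g(X)\to(X+1)^{d-1}$. For $1\leq j\leq d$, its coefficient of $X^j$ is
\[
\binom{d-1}{j-1}-\tau\binom{d-1}{j}+o(1)\geq\frac12+o(1).
\]
Its constant coefficient is $-\tau g(0)$, which is eventually negative. Divide by $\tau g(0)\in\Q$.
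\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:power}]
If $\theta$ is rational, use the single condition $M\ll H^\theta$. Otherwise let $d\geq2$ be its degree. Fix a rational $\eta\in(0,\frac12]$ with $2C\eta\leq1$, where $C$ is the constant in Lemma~\ref{lem:CS}(2). Apply Lemma~\ref{lem:vincent} with a number $\delta$ to be chosen later, and note that
\begin{equation}\label{eq:theta}
\theta=\rho+(\rho'-\rho)\frac\tau{1+\tau}.
\end{equation}
The system has variables $H,M,Y_0,\ldots,Y_d\geq1$. It consists of $\CS(Y_{j-1},Y_j,Y_{j+1})$ for $1\leq j<d$, together with
\[
Y_0Y_1\ll H^\eta,\qquad\prod_{j=1}^dY_j^{c_j}\ll Y_0,\qquad M\ll H^\rho\,Y_1^{(\rho'-\rho)/\eta}.
\]

\noindent\textit{Proof of} (A2). Put $y_j=\frac{\tau^j}{1+\tau}\,\eta\log H$, and take $Y_j=\lceil e^{y_j}\rceil$ and $M=\lceil H^\theta\rceil$. The three growth conditions hold by Lemma~\ref{lem:vincent} and \eqref{eq:theta}. Since $y_j^2=y_{j-1}y_{j+1}$, Lemma~\ref{lem:CS}(2) completes these values to an integer solution. Its size is $\ll H$ by the choice of $\eta$.

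\smallskip
\noindent\textit{Proof of} (A1). Consider a rational solution of denominator $q$. Let $\sigma$ denote quantities of the form $C_d\log q+O(1)$, where $C_d>0$ depends only on $d$. It is essential that $C_d$ does not depend on $\delta$; the term $O(1)$ may.

Put $z_j=\tau^{-j}\log Y_j$. Since $\tau\geq1/(4d)$, Lemma~\ref{lem:CS}(1) gives $z_{j-1}-2z_j+z_{j+1}\geq-\sigma$. Summing twice,
\[
z_j\geq z_0+j(z_1-z_0)-\sigma\qquad(1\leq j\leq d).
\]
The weights $c_j\tau^j$ are positive and sum to $1$. Hence the second growth condition gives
\[
z_0+O(1)\geq\sum_jc_j\tau^jz_j\geq z_0+(z_1-z_0)\sum_jjc_j\tau^j-\sigma .
\]
As $\sum_jjc_j\tau^j\geq1$, we get $z_1-z_0\leq\sigma$, and so $\log Y_1\leq\tau\log Y_0+\sigma$. By the first growth condition,
\[
\log Y_1\leq\frac\tau{1+\tau}\,\eta\log H+\sigma .
\]
The third growth condition and \eqref{eq:theta} now give
\[
\log M\leq\theta\log H+\frac{\delta C_d}\eta\log q+O(1).
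\]
Choosing $\delta\leq\varepsilon\eta/C_d$ proves (A1).
\end{proof}

\subsection{An integrality test (Proof of Proposition~\ref{prop:log})}
The next system forces a variable $t$ to be an integer, provided that the denominator is at most another variable $G$.

\begin{lemma}\label{lem:int}
There are a system $\Int(t,G,H)$, with $t,G,H\geq1$, and an absolute constant $C_0$ with the following properties.
\begin{enumerate}
\item In every rational solution of denominator $q\leq G$ with $G$ sufficiently large, $t$ is an integer and $t^2(t^2+\log G)\leq C_0\log H$.
\item If $t,G,H$ are positive integers and $\log H\geq C_0\,t^2(t^2+\log G)$, then they extend to an integer solution of size at most $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu\geq8$ be a large absolute integer. For point variables $P,Q,Q\pm P_0$ and two further variables $w,w'$, consider the conditions
\begin{gather}
z_Q=z_Pw,\qquad x_Qy_P-t\,x_Py_Q=z_Pw',\label{eq:I1}\\
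(Gt)^\nu\ll h_P,\qquad h_{Q\pm P_0}\ll h_Qh_P,\qquad h_Q\leq H.\label{eq:I2}
\end{gather}
The system $\Int$ consists of these conditions for two pairs $(P,Q)$ and $(P',Q')$, together with $P'=P+P_0$.

\smallskip
\noindent\textit{Proof of} (1). Write $P=mP_0$ and $Q=lP_0$. We will show that $l=tm$. By \eqref{eq:noise} and the first condition in \eqref{eq:I2}, for large $G$,
\begin{equation}\label{eq:mlarge}
\kappa m^2\geq(\nu-2)\log(Gt).
\end{equation}
In particular $|m|$ is large, and $q,t\leq e^{\kappa m^2/(\nu-2)}$. The second condition in \eqref{eq:I2} gives $2\kappa|l|\leq\kappa m^2+3\log q+O(1)$, and hence
\begin{equation}\label{eq:lsmall}
|l|\leq m^2 .
\end{equation}

Let $(rd:s:d^3)$ and $(r'd':s':d'^3)$ be the primitive coordinates of $P$ and $Q$. Here $d\geq1$ because $m\neq0$. Put $e=\gcd(d,d')$. The first equation in \eqref{eq:I1} says that
\[
(qd')^3=d^3\cdot(qc_P)(qw)(q/c_Q).
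\]
By \eqref{eq:noise}, $d$ divides $qd'$, so $e\geq d/q$. The second equation says that
\[
q^2(r'd's-t\,rds')=d^3\cdot(qw')(q/c_Q)\in e^3\Z .
\]
On the other hand, $mQ=lP$, so (E3) gives $m\,r'd's\equiv l\,rds'\pmod{e^3}$. Combining these congruences, $e^3$ divides the integer $q^2(tm-l)\,rds'$. Since $r$ and $s'$ are coprime to $e$, it divides $q^2(tm-l)d$.

Suppose that $tm\neq l$. Then $d^3/q^3\leq e^3\leq q^2|tm-l|\,d$. Using (E2), \eqref{eq:mlarge} and \eqref{eq:lsmall}, we get
\[
\exp(2cm^2)\leq d^2\leq q^5|tm-l|\leq2m^2\exp\Big(\frac{6\kappa m^2}{\nu-2}\Big).
\]
If $\nu$ is chosen so that $6\kappa/(\nu-2)\leq c$, this fails for large $|m|$. Thus $l=tm$.

The same argument for $(P',Q')$ shows that $t(m+1)$ is an integer. Hence $t\in\Z$. By \eqref{eq:lsmall} we have $|m|\geq t$. Together with \eqref{eq:mlarge}, this gives $m^2\gg t^2+\log G$ with an absolute constant. Finally, for large $G$,
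\[
\log H\geq\log h_Q\geq\kappa t^2m^2-\log q-O(1)\geq\tfrac12\kappa t^2m^2 .
\]

\noindent\textit{Proof of} (2). Choose $m\geq2t+1$ with $\kappa m^2\geq\nu\log(Gt)$ and $m^2\ll t^2+\log G$. Put $P=mP_0$, $Q=tP$, $P'=P+P_0$ and $Q'=tP'$, in primitive coordinates. By (E3) with $e=d(P)$, there are integers $w,w'$ satisfying \eqref{eq:I1}. The first two conditions in \eqref{eq:I2} hold with absolute constants, by (E1) and the inequality $2tm+1\leq m^2$. The same applies to $(P',Q')$. Apart from $H$, all variables and all relevant monomials are at most $\exp(O(t^2m^2))$ in absolute value. They are therefore at most $H$ if $C_0$ is large enough.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:log}]
Choose an integer $j\geq4/\varepsilon$, and take the system
\[
\Int(t,G,H),\qquad t^j\ll G,\qquad M\ll t^4 .
\]
If $q\leq G$ and $G$ is large, then Lemma~\ref{lem:int}(1) gives $M\ll\log H$. Otherwise $G\ll q$, and $M\ll G^{4/j}\ll q^\varepsilon$. This proves (A1).

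For (A2), let $t$ be the largest integer with $C_0(1+j)t^4\leq\log H$. Put $G=t^j$ and $M=t^4\asymp\lambda(H)$, and apply Lemma~\ref{lem:int}(2).
\end{proof}

\section{Infinitely many growth types in one Lie group (Theorem~\ref{thm:forms})}\label{sec:lattices}

\noindent Fix an algebraic $\alpha>2$, and choose $a$, $b$ and $\theta\in[\frac12,1)$ as in \eqref{eq:parameters}. Fix a system attaining $x^\theta$ with $\varepsilon=\frac14$, and call its distinguished variables $(H,M_1)$. Let $\Sigma_k$ consist of this system together with
\[
\Int(t_i,G,H)\quad(1\leq i\leq k),\qquad M\ll M_1G^{1/4}.
\]
Its distinguished variables are $H$ and $M$. The constants in its growth conditions can be fixed independently of $k$ and of the values of the $t_i$.

\begin{lemma}\label{lem:switch}
The system $\Sigma_k$ has the following properties.
\begin{enumerate}
\item In every rational solution of denominator $q$, either $M\ll(qH)^\theta$, or all $t_i$ are positive integers and $M\ll(qH)^{\theta+C_0/t_1^2}$.
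\item For any positive integers $t_1,\ldots,t_k$ there is $\theta'\in(\theta,1)$ with the following property. Every large integer $H$ occurs in an integer solution with these $t_i$, with $M\asymp H^{\theta'}$, and with size $\ll H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every rational solution has $M\ll q^{1/4}H^\theta G^{1/4}$. If $q\leq G$ and $G$ is large, then Lemma~\ref{lem:int}(1) shows that the $t_i$ are integers and that $G\leq H^{C_0/t_1^2}$. Otherwise $G\ll q$, and $M\ll q^{1/2}H^\theta\leq(qH)^\theta$. This proves (1).

For (2), take $G=\lceil H^\delta\rceil$, where $\delta>0$ satisfies $C_0\delta\max_it_i^2<1$ and $\theta':=\theta+\delta/4<1$. Lemma~\ref{lem:int}(2) applies for large $H$, and we put $M=\lceil H^{\theta'}\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forms}]
Let $(\cQ,\ell)$ be the datum of $\Sigma_1$, and let $v_1$ be the coordinate corresponding to $t_1$. For a prime $p$, add a new coordinate $z$ and put
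\[
\cQ_p=\cQ\cup\{v_0v_1-pz^2\},\qquad\Gamma_p=\Gamma(\cQ_p,\ell).
\]
These data differ by real rescalings of $z$. By Proposition~\ref{prop:quadrics}(3), all the $\Gamma_p$ are cocompact lattices in one Lie group.

Let $(v,z)$ be a zero of $(\cQ_p,\ell)$. Then $|z|\leq|v|$, so $v$ is a zero of $(\cQ,\ell)$ with the same norm. In the corresponding rational solution, $t_1=p(z/v_0)^2$. If $t_1$ is a positive integer, it is therefore at least $p$. Lemmas~\ref{lem:systems}(1) and~\ref{lem:switch}(1) give
\[
|v|\ll|\ell(v)|\,|v|^{\theta+C_0/p^2}.
\]
Conversely, the solutions in Lemma~\ref{lem:switch}(2) with $t_1=p$ give zeros with $z=1$. By Proposition~\ref{prop:quadrics}, for each large $p$ there is $\theta_p'>\theta$ with
\[
n^{\alpha(\theta_p')}\preceq\CL_{\Gamma_p}(n)\preceq n^{\alpha(\theta+C_0/p^2)} .
\]
Each lower exponent is strictly greater than $\alpha$, while the upper exponents tend to $\alpha$. Along a sufficiently sparse sequence of primes, the functions $\CL_{\Gamma_p}$ are thus pairwise inequivalent.
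\end{proof}

\section{Conjugator length is undecidable (Theorem~\ref{thm:undec})}\label{sec:undec}

\noindent By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat70}, no algorithm decides whether a polynomial $p\in\Z[t_1,\ldots,t_k]$ has a zero in positive integers. We reduce this problem to the one in Theorem~\ref{thm:undec}, keeping the notation of \S\ref{sec:lattices}.

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
Given $p$, add the condition $p(t_1,\ldots,t_k)=0$ to $\Sigma_k$, and let $(\cQ,\ell)$ be the datum of the resulting system. Fix a group $\Gamma_\alpha$ with $\CL(n)\simeq n^\alpha$ from Theorem~\ref{thm:main}, and put
\[
G_p=\Gamma(\cQ,\ell)\times\Gamma_\alpha .
\]
This is a torsion-free 2-step nilpotent group, and its conjugator length function is equivalent to the maximum of those of its factors. The system for $x^\theta$, the system $\Int$, the field $K$ and the group $\Gamma_\alpha$ are finite data that do not depend on $p$. By Lemma~\ref{lem:systems} and Proposition~\ref{prop:quadrics}, a finite presentation of $G_p$ can therefore be computed from $p$.

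Suppose that $p$ has no zero in positive integers. By Lemma~\ref{lem:switch}(1), every rational solution has $M\ll(qH)^\theta$. Lemma~\ref{lem:systems}(1) and Proposition~\ref{prop:quadrics}(1) give $\CL_{\Gamma(\cQ,\ell)}(n)\preceq n^\alpha$. Hence $\CL_{G_p}(n)\simeq n^\alpha$.

Suppose instead that $p$ has such a zero, and use it in Lemma~\ref{lem:switch}(2). The monomials of $p$ add only a constant to the size. Lemma~\ref{lem:systems}(2) and Proposition~\ref{prop:quadrics}(2) give $n^{\alpha(\theta')}\preceq\CL_{G_p}(n)$, where $\alpha(\theta')>\alpha$.

An algorithm distinguishing these two cases would decide whether $p$ has a zero in positive integers, which is impossible.
\end{proof}

\end{document}
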